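\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{no}[thm]{Notation}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\frakW}{\mathfrak{W}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\At}{\mathrm{At}}
\newcommand{\val}{\mathrm{val}}

\title{Weakly initial covers without collection families:\\
WISC does not imply the axiom of multiple choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper separates two weak choice principles: WISC, which gives each set a weakly initial set of covers, and the (strong) axiom of multiple choice of Moerdijk and Palmgren. We do this in two settings. The first is topos theory, where we construct a well-pointed topos satisfying WISC but not multiple choice. This is a predicative topos that is not strong, as conjectured by van den Berg. The second is constructive set theory. If ZF is consistent, then CZF with WISC does not prove multiple choice, even after adding full Separation, dependent choice for sets and the regular extension axiom. This also confirms van den Berg's conjecture that the regular extension axiom does not imply multiple choice. The gap between the two principles is related to an observation of Pronk and Scull on bicategories of fractions: a weakly initial class need only be closed under composition up to precomposition with a further arrow.
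\end{abstract}

\section{Introduction}

Without the axiom of choice a surjection, or \emph{cover}, need not split. Two substitutes for choice have been proposed which survive the passage to sheaves and to realizability models, and our aim is to show that they are different. The older one is the axiom of multiple choice of Moerdijk and Palmgren \cite{MP}. It asks that every set be covered by a member of a \emph{collection family}: a set $\calC$ of sets such that each cover of a member of $\calC$ is refined by a cover with domain in $\calC$. Following \cite{vdB} we call it SAMC, for strong axiom of multiple choice. (It is unrelated to the classical axiom on choosing finite subsets.) The other is WISC, called AMC in \cite{vdB,BM}. It asks that for each set $X$ there be a set of covers of $X$ which contains a refinement of every cover of $X$.

SAMC implies WISC, and over ZF the two are equivalent. Van den Berg and Moerdijk \cite[Section 6]{BM} show that they are also equivalent over the constructive set theory CZF extended by Aczel's relation reflection scheme, leaving the case of CZF itself open. In topos theory the two axioms give two candidate definitions of a predicative topos. Van den Berg \cite[Section 3]{vdB} conjectures that they differ, and expects a proof to be very difficult. He also conjectures, at the end of \cite[Section 4]{vdB}, that Aczel's regular extension axiom REA does not imply SAMC.

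Our first goal is the conjecture for toposes. Theorem~\ref{topos} gives a well-pointed topos with natural numbers object in which WISC holds and SAMC fails. Our second goal is the separation over CZF. Theorem~\ref{main} shows that, relative to ZF, the theory
$$\mathrm{CZF}+\mathrm{Separation}+\mathrm{REA}+\mathrm{DC}+\mathrm{WISC}+\neg\mathrm{SAMC}$$
is consistent. This settles the conjecture about REA as well.

The gap between WISC and SAMC is related to the work of Pronk and Scull \cite{PS}. To obtain bicategories of fractions with small hom-categories, they replace the arrows to be inverted by a weakly initial subclass $\frakW$ that is small over each object. Such a subclass may fail to be closed under composition, and they show that the following condition is enough:

\medskip
\noindent{\bf [WB2]} If $v,w\in\frakW$ are composable, then $wvu\in\frakW$ for some arrow $u$.
\medskip

\noindent Nothing is required of $u$. For classes of covers, we will see that WISC supplies {\bf [WB2]}, whereas closure under composition would supply SAMC. We build a universe in which the arrow $u$ is indispensable. Its sets are spread over a tree. A weakly initial set of covers can always be found one level up, and composites of such covers climb the tree without end. A non-surjective $u$ brings each composite back to the first level.

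Several earlier constructions enter the proofs. Roberts \cite{Ro} uses a union of toposes of continuous group actions to make WISC fail. Trees without infinite branches are used to block infinite iterations in Jensen's model of countable choice without dependent choice \cite[Chapter 8]{Je}, and in the model of Friedman, Gitman and Kanovei \cite{FGK}. Glazer and Yao \cite{GY} separate Collection from Reflection in set theory with atoms. These works do not compare WISC with SAMC, and the difficulty here is to keep WISC while blocking its iteration. We obtain Collection by a version of Robinson's infinite forcing \cite{Rob}. Our passage to CZF combines Lubarsky's Kripke models over a proper class of nodes \cite{Lu} with the classical device of replacing atoms by generic sets \cite[Chapter 6]{Je}.

Section~\ref{axioms} states the axioms and relates them to {\bf [WB2]}. Section~\ref{models} attaches a permutation model to each tree and proves the two basic results about its covers. In Section~\ref{toposes} we take the union along a chain of trees to obtain the topos. In Section~\ref{collection} we choose the chain so that the union satisfies Separation and Collection, and in Section~\ref{constructive} we turn this union into a model of CZF. Section~\ref{future} lists two remaining questions. The appendix verifies the axioms of CZF.

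\section{Weakly Initial Classes of Covers}\label{axioms}

In this section we fix the form of the two axioms and locate the gap between them.

\subsection{The Two Axioms}

A cover $Y\to X$ \emph{refines} a cover $E\to X$ if it factors through it. A set or class of covers of $X$ is \emph{weakly initial} if every cover of $X$ is refined by one of its members.
\begin{itemize}
\item {\bf [WISC]} Every set has a weakly initial set of covers.
\item {\bf [SAMC]} Every set is covered by a member of a collection family.
\end{itemize}

The categorical versions in \cite[Section 3]{vdB} concern maps, which we write as families. The categorical WISC asks, for each $(X_i)_{i\in I}$, for a family $(Y_j)_{j\in J}$, a cover $a\colon J\to I$ and a family of covers $Y_j\to X_{a(j)}$ such that the following holds in the internal logic:
\begin{quote}
$(*)$ for each $j$ and each cover $E\to Y_j$ there are $j'$ with $a(j')=a(j)$ and a map $Y_{j'}\to Y_j$ over $X_{a(j)}$ which factors through $E$.
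\end{quote}
The categorical SAMC asks in addition that $Y_{j'}\to Y_j$ be a cover. A \emph{predicative topos} is a $\Pi W$-pretopos satisfying the categorical WISC, and it is \emph{strong} if it satisfies the categorical SAMC. Every topos with natural numbers object is a $\Pi W$-pretopos; in particular its polynomial functors have initial algebras \cite[Section 2]{vdB}.

\subsection{Composites of Covers}\label{composites}

Let $\frakW$ be a class of covers whose members with any given codomain form a weakly initial set. A composite $wv$ of members of $\frakW$ is a cover, so it is refined by a member $wvu$ of $\frakW$. This is the argument for {\bf [WB2]} in \cite[Section 4]{PS}, and $vu$ is the map required in $(*)$. If $\frakW$ is closed under composition we can take $u$ to be an identity. The domains of the members of $\frakW$ over $X$ then form a collection family. So in a counterexample no such class can be closed under composition.

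It also cannot live in a cumulative hierarchy. Write ZFU for the classical set theory with a predicate $\At$ for atoms, which have no elements and may form a proper class. Its axioms are Extensionality for sets, Pairing, Union, Infinity and Power Set, and the schemes of Separation, Collection and $\in$-induction. For a set $K$ of atoms, let $V(K)=\bigcup_\alpha V_\alpha(K)$ be the cumulative hierarchy over $K$. The following is the usual proof that WISC implies SAMC in ZF, in a form that we will need later.

\begin{lma}[ZFU + WISC]\label{local}
For each set $K$ of atoms there are arbitrarily large $\lambda$ such that every cover in $V(K)$ of a set in $V_\lambda(K)$ is refined by a cover with domain in $V_\lambda(K)$.
\end{lma}

\begin{proof}
Let $X$ be a set in $V(K)$, with a weakly initial set of covers $\calW$. By taking images, we see that every cover of $X$ restricts to a cover which is a quotient of a member of $\calW$. Up to isomorphism over $X$ there is only a set of such quotients. So for some $\alpha$, every cover of $X$ in $V(K)$ is refined by one with domain in $V_\alpha(K)$. Let $\alpha(X)$ be the least such ordinal. By Replacement there are arbitrarily large limit ordinals $\lambda$ with $\alpha(X)<\lambda$ for all sets $X\in V_\lambda(K)$.
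\end{proof}

\section{Permutation Models over Trees}\label{models}

In this section we work in ZFC, with atoms simulated by tagged sets as usual. We use the basic theorem on permutation models \cite[Chapter 4]{Je}. Suppose that a group of permutations of a set $A$ of atoms carries a conjugation-invariant filter of subgroups containing the stabilizers of the atoms. Then the elements of $V(A)$ which hereditarily have their stabilizers in the filter form a transitive model of ZF with atoms. This model contains all pure sets and is invariant under the group.

\subsection{Stages and Their Groups}

\begin{dfn}
A \emph{stage} $p$ consists of the following data.
\begin{itemize}
\item A tree with no infinite branch, whose nodes are pure sets. It has a root $\rho$, every other node $s$ has a parent $s^-$, and each node reaches $\rho$ in finitely many steps. A node is \emph{inner} if it has children, and is a \emph{leaf} otherwise.
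\item For each inner node $t$, a proper filter $\calF_t$ on its set of children, containing the cofinite sets. The phrase \emph{almost all} refers to this filter.
\end{itemize}
A stage $q$ \emph{extends} $p$, written $p\le q$, if $p$ is a subtree of $q$ with the same root and parents, and for each inner node $t$ of $p$ the filter at $t$ in $q$ is generated by the filter at $t$ in $p$. If moreover every node of $p$ is inner in $q$, we say that $q$ \emph{settles} $p$.
\end{dfn}

So an extension may give new children to an inner node, but almost all of its children are the old ones.

To each node $t$ we attach two sets of atoms,
$$B_t=\{b(t,\lambda):\lambda<\omega_1\},\qquad C_t=\{c(t,\lambda,\mu):\lambda,\mu<\omega_1\},$$
and we let $A_p$ be the union of these sets for $t\in p$. A permutation $g$ of $A_p$ preserving every $B_t$ and $C_t$ is given by permutations $h_t$ of $\omega_1$ and $k_t$ of $\omega_1\times\omega_1$. We call $g$ \emph{straight at} $s\neq\rho$ if $k_s=h_{s^-}\times h_s$.

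\begin{dfn}
Let $G_p$ consist of the permutations $g=(h_t,k_t)_{t\in p}$ satisfying the following conditions.
\begin{itemize}
\item {\bf [G1]} There is $\gamma<\omega_1$, called a \emph{bound} for $g$, and there are permutations $d_t$ of $\omega_1$, such that for all $t$ both $h_t$ and $d_t$ are the identity outside $\gamma$, and $k_t$ agrees with $d_t\times h_t$ outside $\gamma\times\gamma$.
\item {\bf [G2]} For each inner node $t$, the permutation $g$ is straight at almost all children of $t$.
\end{itemize}
For $\gamma<\omega_1$, let $G_p(\gamma)$ consist of those $g\in G_p$ with
$$h_t(\lambda)=\lambda\quad\text{and}\quad k_t(\lambda,\mu)=(\lambda,h_t(\mu))\qquad\text{for all }t\in p,\ \lambda<\gamma,\ \mu<\omega_1.$$
We say that $\gamma$ \emph{supports} $x$ if $G_p(\gamma)$ fixes $x$. The class of hereditarily supported elements of $V(A_p)$ is denoted by $N_p$.
\end{dfn}

\begin{lma}\label{groups}
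\begin{enumerate}
\item $G_p$ is a group and $N_p$ is a model of ZF with atoms. It is closed under $\omega$-sequences.
\item If $p\le q$, restriction maps $G_q$ onto $G_p$, and $G_q(\gamma)$ onto $G_p(\gamma)$.
\item If $p\le q$, then $N_p=N_q\cap V(A_p)$.
\end{enumerate}
\end{lma}

\begin{proof}
(1) Any countable ordinal above a bound is a bound, and the permutations satisfying {\bf [G1]} with a given bound form a group. So do the permutations that are straight at a given node. Since each $\calF_t$ is a filter, $G_p$ is a group. The $G_p(\gamma)$ form a decreasing chain of subgroups, and every atom is supported.

For invariance under conjugation it suffices to show that an element $g$ with bound $\gamma$ normalizes $G_p(\gamma)$. Let $g'\in G_p(\gamma)$. Then $h_t$ and $h'_t$ commute, since they move disjoint sets. The permutation $k_t$ preserves $\gamma\times\gamma$, where $k'_t$ is the identity. On $\gamma\times(\omega_1\setminus\gamma)$ we have $k_t=d_t\times\id$ and $k'_t=\id\times h'_t$. So $k_t$ and $k_t'$ commute on $\gamma\times\omega_1$, and $gg'g^{-1}\in G_p(\gamma)$. Finally, countably many supports have a countable supremum.

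(2) Restriction preserves {\bf [G2]} by the condition on filters in an extension, and it clearly preserves the other conditions. Given $g\in G_p$, put $h_s=\id$ and $k_s=h_{s^-}\times\id$ for $s\in q\setminus p$. The result has the same bounds as $g$ and is straight at every new node, so it lies in $G_q$. It lies in $G_q(\gamma)$ if $g\in G_p(\gamma)$.

(3) By (2), an element of $V(A_p)$ has the same supports for $G_p$ as for $G_q$.
\end{proof}

In particular, passing from $N_p$ to $N_q$ adds no subsets to a set of $N_p$, and no functions between two such sets.

\subsection{One Level Is Enough}

We now construct weakly initial sets of covers which remain weakly initial in all later models.

\begin{no}
Let $j_{t,\lambda}\colon B_t\to C_t$ send $b(t,\mu)$ to $c(t,\lambda,\mu)$. For a stage $q$ and $\beta<\omega_1$, consider the indexed family
$$z_\beta=\big(b(t,\lambda),\,j_{t,\lambda}\big)_{t\in q,\ \lambda<\beta}.$$
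Its stabilizer in $G_q$ is exactly $G_q(\beta)$. Put $Z_q=\{gz_\beta: g\in G_q,\ \beta<\omega_1\}$. This is a set in $N_q$.
\end{no}

\begin{prop}\label{refine}
Suppose that $q$ settles $p$ and $q\le r$. Let $X\in N_p$, and let $e\colon E\to X$ be a cover in $N_r$. Then there is a set $Y\subseteq X\times Z_q$ in $N_q$ whose projection to $X$ is a cover that refines $e$ in $N_r$.
\end{prop}

\begin{proof}
Let $\gamma$ support $X$, $E$ and $e$, and put $\gamma'=\gamma+\omega$. For $\beta<\omega_1$ write
$$L_\beta=\{g\in G_r(\gamma'): g|_{A_q}\in G_q(\beta)\}.$$
We begin by showing that each fibre of $e$ has an element fixed by some $L_\beta$.

Let $e(y)=x$, and let $\beta\ge\gamma'$ support $y$. The sets $\beta\setminus\gamma$ and $\gamma'\setminus\gamma$ are countably infinite. So there is a permutation $\pi$ of $\omega_1$ which is the identity on $\gamma$ and outside $\beta+\omega$, and has $\pi[\beta]=\gamma'$. Let $p^+$ consist of the nodes of $p$ and their children in $q$. Define $g$ by $k_s=d_s\times h_s$ for all $s\in r$, where
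$$h_s=\begin{cases}\id&\text{if }s\in p,\\ \pi&\text{otherwise,}\end{cases}\qquad\qquad
d_s=\begin{cases}\id&\text{if }s\in p^+,\\ \pi&\text{otherwise.}\end{cases}$$
We check {\bf [G2]}. A node $t\in p$ is inner in $q$, so almost all its children $s$ in $r$ lie in $p^+$, and for these $d_s=\id=h_t$. If $t\notin p$, no child $s$ of $t$ lies in $p^+$, so $d_s=\pi=h_t$. Hence $g\in G_r(\gamma)$. Since $g$ is the identity on $A_p$, it fixes $x$, and so $e(gy)=x$.

Now let $g'\in L_\beta$. For every $s\in r$, the permutation $h'_s$ is the identity on $h_s[\beta]$, and $k'_s=\id\times h'_s$ on $d_s[\beta]\times\omega_1$. For $s\in q$ this holds because $h_s[\beta]$ and $d_s[\beta]$ are contained in $\beta$. For $s\notin q$ it holds because both equal $\gamma'$. Therefore $h_s^{-1}h'_sh_s$ is the identity on $\beta$, and
$$k_s^{-1}k'_sk_s(\lambda,\mu)=(\lambda,\,h_s^{-1}h'_sh_s(\mu))\qquad\text{for }\lambda<\beta.$$
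So $g^{-1}g'g$ lies in $G_r(\beta)$ and fixes $y$. Thus $L_\beta$ fixes $gy$, as claimed.

Choose a set $X_0$ of representatives for the $G_r(\gamma')$-orbits in $X$. For $x\in X_0$ choose $\beta(x)$ and an element $y_x$ over $x$ that is fixed by $L_{\beta(x)}$. The relation
$$\Phi=\{((gx,\,gz_{\beta(x)}),\ gy_x): x\in X_0,\ g\in G_r(\gamma')\}$$
is supported by $\gamma'$, so it lies in $N_r$. It is a function. Indeed, if $(gx,gz_{\beta(x)})=(g'x',g'z_{\beta(x')})$, then $x=x'$, and $g^{-1}g'$ fixes $z_{\beta(x)}$. So $g^{-1}g'\in L_{\beta(x)}$, which gives $gy_x=g'y_x$.

The domain $Y$ of $\Phi$ is a subset of $X\times Z_q$, so it lies in $N_q$ by Lemma~\ref{groups}. It projects onto $X$, and this projection equals $e\Phi$.
\end{proof}

\subsection{One Level Is Needed}

\begin{dfn}
A set $Y\in N_r$ \emph{involves} a node $t\in r$ if some function in $N_r$ maps a subset of $Y$ onto $B_t$.
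\end{dfn}

By Lemma~\ref{groups}, this notion does not change when $r$ is extended.

\begin{lma}\label{bounded}
If $p\le r$ and $Y\in N_p$ involves $t\in r$, then $t\in p$.
\end{lma}

\begin{proof}
Let $\gamma$ support a function $f$ from a subset of $Y$ onto $B_t$, and let $\pi$ transpose two countable ordinals above $\gamma$. Put $h_s=\id$ for $s\in p$ and $h_s=\pi$ otherwise. Put $k_\rho=\id$, and $k_s=h_{s^-}\times h_s$ for $s\ne\rho$. This defines an element of $G_r(\gamma)$ which is the identity on $A_p$. It fixes $f$ and every element of $Y$, hence every element of $B_t$. So $t\in p$.
\end{proof}

\begin{prop}\label{climb}
Suppose that $Y\in N_q$ involves an inner node $t$ of $q$. Then $Y$ has a cover in $N_q$ with the following property: if $q\le r$ and a cover $Y'\to Y$ refines it in $N_r$, then $Y'$ involves a child of $t$.
\end{prop}

\begin{proof}
We first construct a cover of $B_t$. Let $E_t$ be the set of pairs $(b(t,\lambda),f)$, where $f$ assigns to each child $s$ of $t$ in $q$ an atom $f(s)=c(s,\lambda_s,\mu_s)$, the ordinals $\lambda_s,\mu_s$ are bounded below $\omega_1$, and $\lambda_s=\lambda$ for almost all $s$. Each such pair lies in $N_q$. The group $G_q$ preserves the boundedness condition by {\bf [G1]}, and the last condition by {\bf [G2]}. So $E_t$ and its projection to $B_t$ lie in $N_q$. The projection is a cover, as we see by taking $f(s)=c(s,\lambda,0)$.

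We claim that any subset $E'\subseteq E_t$ in $N_q$ which still covers $B_t$ involves a child of $t$. Let $\gamma$ support $E'$. Pick $(b(t,\lambda),f)\in E'$ with $\lambda\ge\gamma$, and a child $s$ with $\lambda_s=\lambda$. For $\mu<\omega_1$, let $f_\mu$ be obtained from $f$ by changing its value at $s$ to $c(s,\lambda,\mu)$. The permutation that exchanges $f(s)$ with $c(s,\lambda,\mu)$ and fixes all other atoms can fail to be straight only at $s$. Since $\calF_t$ contains the cofinite sets and $\lambda\geq\gamma$, it belongs to $G_q(\gamma)$. Therefore
$$b(s,\mu)\longmapsto (b(t,\lambda),f_\mu)$$
is an injection of $B_s$ into $E'$. It is supported by any countable ordinal above $\lambda$ and all the coordinates of $f$. Its inverse proves the claim.

Now let $Y_0\subseteq Y$ map onto $B_t$, and consider the cover
$$(Y_0\times_{B_t}E_t)\sqcup(Y\setminus Y_0)\longrightarrow Y.$$
If a cover $Y'\to Y$ refines it, then the part of $Y'$ over $Y_0$ maps onto a subset $E'\subseteq E_t$ which covers $B_t$. This subset lies in $N_q$ by Lemma~\ref{groups}. So $E'$ involves a child of $t$, and hence so does $Y'$.
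\end{proof}

\section{A Predicative Topos That Is Not Strong}\label{toposes}

We now combine the two results of Section~\ref{models}. Here and below, DC denotes dependent choice for relations on a set.

\begin{prop}\label{union}
Let $p_0\le p_1\le\cdots$ be stages, each settling the previous one, and let $N=\bigcup_nN_{p_n}$. Then $N$ satisfies WISC and DC, and in $N$ the set $B_\rho$ is not covered by a member of any collection family.
\end{prop}

\begin{proof}
For $X\in N_{p_n}$, the projections $Y\to X$ with $Y\subseteq X\times Z_{p_{n+1}}$ that are covers form a set in $N_{p_{n+1}}$. This set is weakly initial in $N$ by Proposition~\ref{refine}. DC holds because each $N_{p_n}$ is closed under $\omega$-sequences.

Suppose that $\calC\in N_{p_n}$ is a collection family in $N$ with a member covering $B_\rho$. Let $S$ be the set of nodes of $p_n$ involved in some member of $\calC$. Then $\rho\in S$. Since $p_n$ has no infinite branch, some $t\in S$ has no child in $S$. Choose $Y\in\calC$ involving $t$. The node $t$ is inner in $p_{n+1}$, so Proposition~\ref{climb} provides a cover of $Y$. This is refined by a cover $Y'\to Y$ with $Y'\in\calC$, and $Y'$ involves a child $s$ of $t$. But $Y'\in N_{p_n}$, so $s\in p_n$ by Lemma~\ref{bounded}. Hence $s\in S$, a contradiction.
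\end{proof}

\begin{thm}\label{topos}
There is a well-pointed Boolean topos with natural numbers object which satisfies the categorical WISC but not the categorical SAMC. In particular, not every predicative topos is strong.
\end{thm}

\begin{proof}
Let $p_n$ be the tree of sequences of natural numbers of length at most $n$, with the cofinite filters, and form $N$ as above. The sets and functions of each $N_{p_n}$ form a well-pointed Boolean topos with natural numbers object. By Lemma~\ref{groups} the inclusions are full and preserve this structure, so the same is true of $N$.

The only quantifier over objects in $(*)$ is the initial universal one. So $(*)$ says that for each family of covers a certain bounded formula holds throughout the index set. In a well-pointed topos this can be tested on elements. Thus $(*)$ and its strong form have their ordinary meaning in $N$.

Given $(X_i)_{i\in I}$ in $N_{p_n}$, form in $N_{p_{n+1}}$ the set $J$ of pairs $j=(i,Y)$ such that $Y\subseteq X_i\times Z_{p_{n+1}}$ covers $X_i$. Put $a(j)=i$ and $Y_j=Y$. Then $(*)$ follows by applying Proposition~\ref{refine} to the composite $E\to Y_j\to X_i$.

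The categorical SAMC for $B_\rho\to 1$ would give a non-empty collection family $\{Y_j:j\in J\}$ whose members cover $B_\rho$. This contradicts Proposition~\ref{union}.
\end{proof}

\begin{rmk}
For each $X$ in this topos, take the least $n$ with $X\in N_{p_n}$ and the covers of $X$ used in Proposition~\ref{union}. They form a weakly initial class which satisfies {\bf [WB2]} and is small over each object, in the sense that its members over $X$ form a set of $N$. By Section~\ref{composites}, no weakly initial class with this smallness property is closed under composition. So the weakening introduced in \cite{PS} cannot be avoided here by a better choice of class.
\end{rmk}

\section{Adding Separation and Collection}\label{collection}

To reach a full set theory we must choose the chain more carefully. Collection will put witnesses for all finite iterations of WISC into a single set, and this must happen without creating an infinite branch. We use the fact that a weakly initial set of covers is far from unique: the filter at a node is unaffected when a negligible set of children is replaced by a fresh copy.

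\subsection{Meeting Many Requirements at Once}

An isomorphism of stages is an isomorphism of trees that preserves the filters.

\begin{lma}\label{fusion}
Let $p$ be a stage, $\delta$ an ordinal, and $(D_i)_{i<\delta}$ a definable family of classes of extensions of $p$. Suppose that each $D_i$ is closed under extension and under isomorphisms fixing $p$ pointwise, and that every extension of $p$ has an extension in $D_i$. Then some extension of $p$ belongs to all the $D_i$.
\end{lma}

\begin{proof}
We may assume that $\delta$ is infinite. Form $q_0$ from $p$ by giving each leaf $\ell$ new children $\ell_F$, one for each finite $F\subseteq\delta$. The filter at $\ell$ is generated by the sets $\{\ell_F: i\in F\}$ for $i<\delta$. It is proper and contains the cofinite sets, so $q_0$ is a stage which settles $p$.

A \emph{limb} of an extension of $q_0$ consists of a node $s\notin p$ with $s^-\in p$, together with all its descendants and the filters at these nodes. An extension of $q_0$ is determined by its limbs and their points of attachment, since its filters at nodes of $p$ are generated by those of $q_0$. We construct an increasing chain $(q_i)_{i\le\delta}$ such that
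\begin{enumerate}
\item[(a)] $q_{i+1}\in D_i$;
\item[(b)] every limb of $q_i$ is unchanged in $q_{i+1}$, except possibly the limbs at the nodes $\ell_F$ with $i\in F$.
\end{enumerate}
Recursions of set length with choices from definable classes are available in ZFC.

Given $q_i$, choose an extension $q'\in D_i$. Let $q''$ be an isomorphic copy of $q'$ in which the nodes of $p$, and of the limbs at $\ell_F$ with $i\in F$, are kept, and all other nodes are replaced by fresh ones. For each $t\in p$, almost all its children in $q_0$ are kept. So the filter at $t$ in $q''$ is generated by those members of its filter in $q_0$ that consist of kept nodes. In particular $p\le q''$, and $q''\in D_i$.

Let $q_{i+1}$ be the extension of $q_0$ whose limbs are all the limbs of $q''$, together with those limbs of $q_i$ that do not start at a node $\ell_F$ with $i\in F$. An infinite branch would stay in $p$ or eventually stay in one limb, so there is none. The stage $q_{i+1}$ extends $q_i$. By the description of the filters above it also extends $q''$. This gives (a) and (b).

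At a limit ordinal take the union. By (b), the limb at $\ell_F$ changes at most $|F|$ times, and any other limb never changes once it has appeared. So each limb of the union is a limb of an earlier stage. The union therefore has no infinite branch, and is a stage extending all the earlier ones. The stage $q_\delta$ is as required.
\end{proof}

\subsection{A Generic Chain}

For a formula $\varphi$ built with $\wedge$, $\neg$ and $\exists$, with parameters in $N_p$, define $p\Vdash\varphi$ as follows:
\begin{itemize}
\item an atomic formula is forced when it is true;
\item $p\Vdash\varphi\wedge\psi$ when $p$ forces both formulas;
\item $p\Vdash\exists x\,\varphi(x)$ when $p\Vdash\varphi(x)$ for some $x\in N_p$;
\item $p\Vdash\neg\varphi$ when no extension of $p$ forces $\varphi$.
\end{itemize}
For each formula this relation is definable and persists under extension. We say that $p$ \emph{decides} $\varphi$ if it forces $\varphi$ or $\neg\varphi$.

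\begin{lma}\label{decide}
\begin{enumerate}
\item If $g\in G_p$, then $p\Vdash\varphi(\vec x)$ if and only if $p\Vdash\varphi(g\vec x)$.
\item If $X$ and the parameters of $\varphi(x)$ lie in $N_p$, then some extension of $p$ decides $\varphi(x)$ for all $x\in X$.
\end{enumerate}
\end{lma}

\begin{proof}
(1) Use induction on $\varphi$, for all stages at once. In the case of a negation, extend $g$ to $G_q$ for each $q\ge p$ by Lemma~\ref{groups}.

(2) An isomorphism $\theta\colon q\to q'$ of stages gives a bijection $A_q\to A_{q'}$, and hence an isomorphism $N_q\to N_{q'}$. By induction on $\psi$, we have $q\Vdash\psi(\vec x)$ if and only if $q'\Vdash\psi(\theta\vec x)$. In the case of a negation we use that each extension of $q$ is isomorphic, by an extension of $\theta$, to an extension of $q'$, and conversely.

If $\theta$ fixes $p$ pointwise, then it fixes $N_p$ pointwise. So the classes $D_x$ of extensions of $p$ deciding $\varphi(x)$ are closed under such isomorphisms. They satisfy the other hypotheses of Lemma~\ref{fusion} by the definition of forcing. Now well-order $X$ and apply that lemma.
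\end{proof}

\begin{thm}\label{zfu}
If ZF is consistent, then so is $\mathrm{ZFU}+\mathrm{WISC}+\mathrm{DC}+\neg\mathrm{SAMC}$.
\end{thm}

\begin{proof}
Take a countable model $M$ of ZFC, and interpret stages, the classes $N_p$ and forcing in $M$. Outside $M$ there are only countably many pairs consisting of a set $X$ and a formula $\varphi(x)$ with parameters. List each pair infinitely often. Using Lemma~\ref{decide}, build a chain $p_0\le p_1\le\cdots$ of stages of $M$, each settling the previous one, such that whenever $X$ and the parameters of $\varphi$ lie in some $N_{p_n}$, some $p_m$ decides $\varphi(x)$ for all $x\in X$.

Let $N=\bigcup_nN_{p_n}$. Each step in the proof of Proposition~\ref{union} concerns finitely many stages and can be carried out in $M$. So $N$ satisfies WISC, DC and $\neg$SAMC.

Every sentence with parameters in $N$ is decided along the chain, and a sentence and its negation cannot both be forced along it. By induction on formulas, a sentence holds in $N$ if and only if some $p_m$ forces it.

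Extensionality, Pairing, Union and Infinity are inherited from the $N_{p_n}$. So is Power Set, by Lemma~\ref{groups}.

For Separation, take $p_m$ deciding $\varphi(x)$ for all $x\in X$. The required subset is $\{x\in X:p_m\Vdash\varphi(x)\}$, which is a set of $M$. By Lemma~\ref{decide}(1) it is supported by any common support of $X$ and the parameters, so it lies in $N_{p_m}$.

For Collection, suppose that $N$ satisfies $\forall x\in X\,\exists y\,\varphi(x,y)$. A stage $p_m$ which decides $\exists y\,\varphi(x,y)$ for all $x\in X$ must force all these sentences. By Collection in $M$ there is $\alpha$ such that each $x\in X$ has some $y\in N_{p_m}\cap V_\alpha(A_{p_m})$ with $p_m\Vdash\varphi(x,y)$. This intersection is an element of $N_{p_m}$, and it contains the required witnesses.

Finally, suppose that a formula fails at $x\in N$. By Separation, its counterexamples in the transitive closure of $\{x\}$ form a set of some $N_{p_m}$. This set has an $\in$-minimal element, which proves $\in$-induction.
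\end{proof}

\section{Constructive Set Theory}\label{constructive}

In this section we remove the atoms, at the price of classical logic and Power Set. We work in the theory of Theorem~\ref{zfu} and define a Kripke model in it.

We take the axioms of CZF from \cite{AR}. Recall that an inhabited transitive set $R$ is \emph{regular} if for each $a\in R$ and each total relation $r$ from $a$ to $R$ there is $b\in R$ such that every element of $a$ is related to an element of $b$, and conversely. REA says that every set is contained in a regular set.

\subsection{The Kripke Model}

A \emph{condition} is a finite subset of $\At\times\omega$. For a set $K$ of atoms, $P_K$ denotes the set of conditions contained in $K\times\omega$. A \emph{name} is, recursively, a set of pairs $(\sigma,v)$ with $\sigma$ a name and $v$ a condition. From now on $\Vdash$ denotes the following relation:
\begin{itemize}
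\item $u\Vdash\sigma\in\tau$ if $u\Vdash\sigma=\eta$ for some $(\eta,v)\in\tau$ with $v\subseteq u$;
\item $u\Vdash\sigma=\tau$ if $u\cup v\Vdash\eta\in\tau$ for all $(\eta,v)\in\sigma$, and $u\cup v\Vdash\eta\in\sigma$ for all $(\eta,v)\in\tau$.
\end{itemize}
This recursion stays inside any $V(K)$ containing $u$, $\sigma$ and $\tau$, so it defines a class relation. We extend it by the usual Kripke clauses, with conditions ordered by inclusion and quantifiers ranging over all names. As always, forcing is monotone and sound for intuitionistic logic with equality. Moreover,
\begin{equation}\label{bq}
u\Vdash\forall x\in\tau\,\varphi(x)\quad\Longleftrightarrow\quad u\cup v\Vdash\varphi(\sigma)\ \text{ for all }(\sigma,v)\in\tau.
\end{equation}
A statement is \emph{forced} if the empty condition forces it. Appendix~\ref{czf} shows that CZF, full Separation and DC are forced.

For a set $x$ and an atom $a$ we put
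$$\check x=\{(\check y,\emptyset):y\in x\},\qquad \check a=\{(\check n,\{(a,n)\}):n\in\omega\}.$$

\begin{lma}\label{check}
For any $x$ and $y$, sets or atoms, $u\Vdash\check x=\check y$ if and only if $x=y$.
\end{lma}

\begin{proof}
We use induction on the ranks of the two names. If $x$ and $y$ are sets, the claim follows at once from the induction hypothesis. Otherwise we may suppose that $x=a$ is an atom and $y\ne a$. Choose $n$ that is not the second coordinate of any pair in $u$, and let $u'=u\cup\{(a,n)\}$. Then $u'$ forces $\check n\in\check a$, and $u$ does not. If $y$ is an atom, $u'$ does not force $\check n\in\check y$. If $y$ is a set, then by induction $\check n\in\check y$ is forced by all conditions or by none. In both cases $u$ does not force $\check a=\check y$.
\end{proof}

\begin{no}\label{star}
Let $f$ be a function on a set $Y$ whose values $f(y)=(\sigma_y,v_y)$ each consist of a name and a condition. Put
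$$Y^f=\{(\check y,v_y):y\in Y\},\qquad f^*=\{(\langle\check y,\sigma_y\rangle,v_y):y\in Y\},$$
where $\langle-,-\rangle$ is the canonical name for an ordered pair. By Lemma~\ref{check}, $f^*$ is forced to be a function from $Y^f$ onto the set named by the image of $f$.
\end{no}

\subsection{The Choice Principles in the Kripke Model}

\begin{prop}\label{kwisc}
WISC is forced.
\end{prop}

\begin{proof}
Let $\tau$ be a name. Regard it as a set of pairs, and take a weakly initial set $\calW$ of covers of this set. For each $f\colon Y\to\tau$ in $\calW$, it is forced that $f^*$ is a cover of $\tau$. We claim that $\{(f^*,\emptyset):f\in\calW\}$ is forced to be weakly initial.

Suppose that $u$ forces $e\colon\varepsilon\to\tau$ to be a cover. By (\ref{bq}), the set of pairs $((\sigma,v),\eta)\in\tau\times\operatorname{dom}\varepsilon$ such that
$$u\cup v\Vdash\eta\in\varepsilon\wedge e(\eta)=\sigma$$
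covers $\tau$. This cover is refined by some $f\in\calW$, say through $y\mapsto((\sigma_y,v_y),\eta_y)$. Put $f'(y)=(\eta_y,v_y)$. Then $u$ forces that $(f')^*$ is a function $Y^f\to\varepsilon$ with $e\circ(f')^*=f^*$.
\end{proof}

\begin{prop}\label{ksamc}
The negation of SAMC is forced.
\end{prop}

\begin{proof}
Let $X$ be a set not covered by a member of any collection family. Suppose that a condition $u$ forces that $\kappa$ is a collection family with a member covering $\check X$.

For a name $\tau$, let $\tau[u]$ be the set of all $\sigma$ with $(\sigma,v)\in\tau$ for some $v\subseteq u$, taken modulo the relation $u\Vdash\sigma=\sigma'$. A name forced by $u$ to be a function $\tau\to\tau'$ induces a function $\tau[u]\to\tau'[u]$. This assignment respects composition. It sends covers to covers, because existential statements forced by $u$ have witnesses at $u$. By Lemma~\ref{check} we have $\check X[u]\cong X$. So $X$ is covered by a member of the set
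$$\calC=\{\tau[u]:(\tau,v)\in\kappa,\ v\subseteq u\}.$$
We obtain a contradiction by showing that $\calC$ is a collection family.

Let $e\colon E\to\tau[u]$ be a cover, with $\tau$ as in the definition of $\calC$. Let $Y$ be the disjoint union of
$$Y_0=\{(z,(\sigma,v))\in E\times\tau: v\subseteq u,\ e(z)=[\sigma]\},\qquad Y_1=\{(\sigma,v)\in\tau:v\not\subseteq u\}.$$
The evident map $f\colon Y\to\tau$ is onto, so $f^*\colon Y^f\to\tau$ is forced to be a cover. We have $Y^f[u]\cong Y_0$, and $f^*$ induces the composite $Y_0\to E\to\tau[u]$. By assumption there is $(\tau',v')\in\kappa$ with $v'\subseteq u$ such that $u$ forces $f^*$ to be refined by a cover $\tau'\to\tau$. The induced cover $\tau'[u]\to\tau[u]$ factors through $Y_0$, and hence refines $e$.
\end{proof}

The next proof follows the derivation of REA from SAMC and W-types in \cite{MP}. The point is that it needs only covers lying in one $V(K)$, so Lemma~\ref{local} can stand in for SAMC.

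\begin{prop}\label{krea}
REA is forced.
\end{prop}

\begin{proof}
Given a name $\tau$, choose $K$ and $\lambda$ as in Lemma~\ref{local} with $\tau\in V_\lambda(K)$. Let $\calD$ consist of the sets in $V_\lambda(K)$. In the topos of sets of $V(K)$, let $W$ be the initial algebra of the polynomial functor
$$X\longmapsto\coprod_{D\in\calD}(X\times P_K)^D.$$
Its elements are well-founded trees $\sup_D(w_d,v_d)_{d\in D}$. Define names by recursion,
$$\val\big(\sup\nolimits_D(w_d,v_d)_{d\in D}\big)=\{(\val(w_d),v_d):d\in D\},$$
and let $H$ be the set of names so obtained. It has the following closure property.
\begin{quote}
$(\dagger)$ Let $D\in\calD$, and for $d\in D$ let $v_d\in P_K$ and $\emptyset\ne H_d\subseteq H$. Then some $b\in H$ consists of pairs $(\eta,v_d)$ with $d\in D$ and $\eta\in H_d$, and contains such a pair for every $d$.
\end{quote}
Indeed, $\{(d,w)\in D\times W:\val(w)\in H_d\}$ lies in $V(K)$ and covers $D$. This cover is refined by one with domain $D'\in\calD$, say through $x\mapsto(d(x),w_x)$. Take $b=\val(\sup_{D'}(w_x,v_{d(x)})_{x\in D'})$.

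By induction, every name $\sigma\in V_\lambda(K)$ lies in $H$: apply $(\dagger)$ with $D=\sigma$, $H_{(\eta,v)}=\{\eta\}$ and $v_{(\eta,v)}=v$. So $R=\{(\eta,\emptyset):\eta\in H\}$ is forced to have $\tau$ as an element. It is forced to be transitive by the definition of $\val$.

Suppose that $u$ forces $r$ to be a total relation from an element $a$ of $R$ to $R$. We may assume that $a=\val(\sup_D(w_d,v_d)_{d\in D})$. The sets
$$H_d=\{\eta\in H: u\cup v_d\Vdash\langle\val(w_d),\eta\rangle\in r\}$$
are non-empty, so $(\dagger)$ gives a name $b\in H$. By (\ref{bq}), $u$ forces that every element of $a$ is related to an element of $b$, and conversely. So $R$ is forced to be regular.
\end{proof}

\begin{thm}\label{main}
If ZF is consistent, then so is
$$\mathrm{CZF}+\mathrm{Separation}+\mathrm{REA}+\mathrm{DC}+\mathrm{WISC}+\neg\mathrm{SAMC}.$$
\end{thm}

\begin{proof}
By Propositions~\ref{kwisc}, \ref{ksamc}, \ref{krea} and \ref{kczf}, the theory of Theorem~\ref{zfu} proves that each of these axioms is forced. No condition forces a contradiction.
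\end{proof}

Over CZF, REA implies the axiom WS that W-types are sets \cite{AR}. So Theorem~\ref{main} applies to the theory $\mathrm{CZF}+\mathrm{WS}+\mathrm{WISC}$ proposed in \cite{BM}.

\begin{cor}
If ZF is consistent, neither $\mathrm{CZF}+\mathrm{WS}+\mathrm{WISC}$ nor $\mathrm{CZF}+\mathrm{REA}$ proves SAMC.
\end{cor}

\begin{rmk}
In Theorem~\ref{main}, DC cannot be strengthened to relativized dependent choice. That scheme implies relation reflection \cite{Ac}, under which WISC implies SAMC \cite[Section 6]{BM}. Nor can excluded middle be added, by Lemma~\ref{local} with $K=\emptyset$.
\end{rmk}

\section{Future Directions}\label{future}

Two related questions are not answered by these models. The first is whether WISC implies SAMC over IZF. Our Kripke model uses a proper class of truth values to represent the atoms, so it does not give Power Set. The second is whether $\mathrm{CZF}+\mathrm{WS}+\mathrm{WISC}$ proves REA. Proposition~\ref{krea} holds over every model of $\mathrm{ZFU}+\mathrm{WISC}$, so a negative answer would need a different way of removing the atoms.

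\appendix
\section{The Axioms of CZF in the Kripke Model}\label{czf}

This appendix completes Section~\ref{constructive}. The arguments adapt those of \cite[Section 2]{Lu}, where the nodes are the ordinals. We first show that the truth of a formula depends on only a set of coordinates.

\begin{lma}\label{restrict}
If the parameters of $\varphi$ lie in $V(K)$, then $u\Vdash\varphi$ if and only if $u\cap(K\times\omega)\Vdash\varphi$.
\end{lma}

\begin{proof}
Let $w=u\setminus(K\times\omega)$. Let $\theta\colon\At\times\omega\to(\At\times\omega)\setminus w$ be the bijection which, for each atom, enumerates the remaining part of its column in increasing order. It is the identity on $K\times\omega$. Put $m(v)=\theta^{-1}[v\setminus w]$, and extend $m$ to names by $m(\tau)=\{(m(\sigma),m(v)):(\sigma,v)\in\tau\}$.

The map $m$ preserves unions of conditions. If $v\supseteq w$, then $v'\subseteq v$ if and only if $m(v')\subseteq m(v)$. Moreover, $m$ maps the conditions containing $w$ isomorphically onto the class of all conditions. It is surjective on names, since $\theta$ induces a section. By induction, first on names and then on formulas, it follows that
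$$v\Vdash\psi(\vec\sigma)\quad\Longleftrightarrow\quad m(v)\Vdash\psi(m\vec\sigma)\qquad\text{for all }v\supseteq w.$$
Finally, $m$ fixes the names in $V(K)$, and $m(u)=u\cap(K\times\omega)$.
\end{proof}

\begin{prop}\label{kczf}
The axioms of CZF, full Separation and DC are forced.
\end{prop}

\begin{proof}
Extensionality follows from (\ref{bq}) and the clause for equality. The $\in$-induction scheme follows from (\ref{bq}) by induction on names. Infinity is witnessed by $\check\omega$. The pair of $\sigma$ and $\tau$ is $\{(\sigma,\emptyset),(\tau,\emptyset)\}$, and the union of $\tau$ is $\{(\eta,v\cup v'):(\sigma,v)\in\tau,\ (\eta,v')\in\sigma\}$.

For Separation, let $\tau$ and the parameters of $\varphi$ lie in $V(K)$. By Lemma~\ref{restrict}, the required subset is named by
$$\{(\sigma,v'):(\sigma,v)\in\tau,\ v\subseteq v'\in P_K,\ v'\Vdash\varphi(\sigma)\}.$$

For Strong Collection, suppose that $u\Vdash\forall x\in\tau\,\exists y\,\varphi(x,y)$. By (\ref{bq}) and Collection there is a set $S$ of names containing, for each $(\sigma,v)\in\tau$, some $\eta$ with $u\cup v\Vdash\varphi(\sigma,\eta)$. Put
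$$\beta=\{(\eta,v):\eta\in S,\ (\sigma,v)\in\tau\text{ and }u\cup v\Vdash\varphi(\sigma,\eta)\text{ for some }\sigma\}.$$
By (\ref{bq}), $u$ forces both $\forall x\in\tau\,\exists y\in\beta\,\varphi$ and $\forall y\in\beta\,\exists x\in\tau\,\varphi$.

For Subset Collection, suppose that $u\Vdash\forall x\in\tau\,\exists y\in\tau'\,\varphi(x,y)$. We can then take $S=\operatorname{dom}\tau'$ above, so that $\beta\subseteq\operatorname{dom}\tau'\times\operatorname{ran}\tau$. Hence the single name
$$\{(\beta,\emptyset):\beta\subseteq\operatorname{dom}\tau'\times\operatorname{ran}\tau\}$$
works for all $u$ and all values of the parameters of $\varphi$.

For DC, suppose that $u$ forces $r$ to be a total relation on $\tau$. The relation $u\Vdash\langle\sigma,\sigma'\rangle\in r$ is total on the set of those $\sigma$ with $(\sigma,v)\in\tau$ for some $v\subseteq u$. By DC it has a path $(\sigma_n)$ with any given starting point. Then $\{(\langle\check n,\sigma_n\rangle,\emptyset):n\in\omega\}$ names the required sequence.
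\end{proof}

\begin{thebibliography}{99}

\bibitem{Ac} P. Aczel, The relation reflection scheme, \emph{Math. Log. Q.} 54 (2008).

\bibitem{AR} P. Aczel and M. Rathjen, \emph{Notes on Constructive Set Theory}, Report 40, Institut Mittag-Leffler, 2000/2001.

\bibitem{vdB} B. van den Berg, Predicative toposes, arXiv:1207.0959 (2012).

\bibitem{BM} B. van den Berg and I. Moerdijk, The axiom of multiple choice and models for constructive set theory, \emph{J. Math. Log.} 14 (2014); arXiv:1204.4045.

\bibitem{FGK} S.-D. Friedman, V. Gitman and V. Kanovei, A model of second-order arithmetic satisfying AC but not DC, \emph{J. Math. Log.} 19 (2019); arXiv:1808.04732.

\bibitem{GY} E. Glazer and B. Yao, Reflection principles in ZFU, preprint.

\bibitem{Je} T. Jech, \emph{The Axiom of Choice}, North-Holland, 1973.

\bibitem{Lu} R. S. Lubarsky, Independence results around constructive ZF, \emph{Ann. Pure Appl. Logic} 132 (2005); arXiv:1510.00465.

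\bibitem{MP} I. Moerdijk and E. Palmgren, Type theories, toposes and constructive set theory: predicative aspects of AST, \emph{Ann. Pure Appl. Logic} 114 (2002).

\bibitem{PS} D. Pronk and L. Scull, Bicategories of fractions revisited: towards small homs and canonical 2-cells, \emph{Theory Appl. Categ.} 38 (2022); arXiv:1908.01215.

\bibitem{Ro} D. M. Roberts, The weak choice principle WISC may fail in the category of sets, \emph{Studia Logica} 103 (2015); arXiv:1311.3074.

\bibitem{Rob} A. Robinson, Infinite forcing in model theory, in \emph{Proceedings of the Second Scandinavian Logic Symposium}, North-Holland, 1971.

\end{thebibliography}

\end{document}
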